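# Diffusive transport at every disorder strength in the classical facilitated network model of a disordered, interacting spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random-field Heisenberg chain with dephased Anderson orbitals can be approximated by a classical facilitated hopping model. Simulations of that model indicate a frozen regime and a transition from diffusion to subdiffusion. We prove that neither persists at large scales. For every disorder strength, dephasing time and nonzero interaction, the orbital autocorrelation decays at least as fast as $T^{-1/2}$, and the steady-state current between two reservoirs is of order $1/L$. The proof keeps the exact orbitals and all long-range facilitated hops. It shows that a bounded number of particles can cross a rare region of length $\ell$ at a cost $e^{\eta\ell}$, with $\eta$ arbitrarily small. Rare regions therefore cannot produce a divergent mean resistance.

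## I. Introduction

Transport in a disordered chain is limited by its worst segments. If a segment of length $\ell$ occurs with probability $e^{-c\ell}$ and has resistance $e^{C\ell}$, the mean resistance diverges once $C>c$. This Griffiths mechanism produces subdiffusion when dephasing [1] or interactions [2] are absent from long stretches. Rare regions also underlie the proof that an isolated, strongly disordered spin chain lacks normal heat conduction [3].

Klocke, White and Buchhold [4] considered a chain that interacts and is dephased everywhere, with the bath acting on the Anderson orbitals. They reduced it to a classical network in which a particle hops only with the help of others. Their simulations show a crossover to a frozen regime. They also show a current $j\propto L^{-\alpha}$ whose exponent rises above 1 near disorder strength $h\approx2$, which they interpret as a transition to subdiffusion. Related rate equations in the Anderson basis give anomalous transport numerically as well [5], whereas noise-induced subdiffusion of noninteracting particles can be transient [6].

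Does the transition survive as $L\to\infty$? Kinetically constrained lattice gases are known to be diffusive when they possess a *mobile cluster*, a finite pattern that can travel through any background [7,8]. Those results assume translation-invariant, finite-range rates that are bounded below whenever they are nonzero. The Anderson network has none of these properties, and its amplitudes are signed sums that can cancel.

Here we show that the network is nevertheless diffusive throughout its parameter range. We follow Bertini and Toninelli [7] in creating a mobile cluster at a reservoir and sending it along the chain. The new work is to construct such a cluster from the exact orbitals and to bound its cost in rare regions.

Section II defines the model. Section III states the two theorems and proves them, using a supply of special local environments that we construct in the appendices. Section IV discusses their scope.

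## II. Model: From Anderson Orbitals to a Driven Network

We first express the rates of Ref. [4] through tridiagonal matrices. We then attach reservoirs and collect the single-particle estimates that we need.

### A. Classical Facilitated Network Model

Let $H$ be the single-particle Hamiltonian on sites $1,\dots,L$, with unit hopping and independent potentials $v_x$ uniform on $[-h,h]$. Its real normalized orbitals $\psi_a$ have energies $E_a$, and we set $\psi_a(0)=\psi_a(L+1)=0$. The *center* $x_a$ is the leftmost maximum of $|\psi_a|$. A configuration $n\in\{0,1\}^L$ lists the orbital occupations, and $n^{ab}$ has $n_a$ and $n_b$ exchanged.

A nearest-neighbor interaction of strength $2J$ connects $n$ to $n^{ab}$ with matrix element $\pm2Jt_{ab}(n)$, where

$$
t_{ab}(n)=\sum_k n_kt_{ab}^k,\qquad
t_{ab}^k=\sum_xW_{ak}(x)W_{bk}(x)=\langle\psi_a,M_k\psi_b\rangle . \tag{1}
$$

Here $W_{ak}(x)=\psi_a(x)\psi_k(x+1)-\psi_a(x+1)\psi_k(x)$. The matrix $M_k$ is symmetric and tridiagonal, with

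$$
(M_k)_{xx}=\psi_k(x-1)^2+\psi_k(x+1)^2,\qquad (M_k)_{x,x+1}=-\psi_k(x)\psi_k(x+1).
$$

We have $M_k\ge0$, $\sum_kM_k\le2$ and $t^a_{ab}=t^b_{ab}=0$. Completeness gives the sum rule

$$
H+\sum_kE_kM_k=D, \tag{2}
$$

where $D$ is diagonal, $D_x=v_{x-1}+v_x+v_{x+1}$, and $v_0=v_{L+1}=0$.

In the rescaled time of Ref. [4], the hop $n\to n^{ab}$ has rate

$$
w_{ab}(n)=\frac{8J^2t_{ab}(n)^2}{1+\tau^2\Delta_{ab}(n)^2},\qquad
\Delta_{ab}(n)=E_a-E_b+2J\sum_{k\ne a,b}n_k(t^k_{aa}-t^k_{bb}).
$$

A hop and its reverse have equal rates. Since $|\Delta_{ab}|\le2h+4+4|J|$,

$$
c\,t_{ab}(n)^2\le w_{ab}(n)\le C\,t_{ab}(n)^2 . \tag{3}
$$

We call $|t_{ab}(n)|$ the *amplitude* of the hop. Throughout, $c$ and $C$ are positive constants independent of $L$.

### B. Reservoirs

A reservoir of density $\rho_+$ coupled to site 1 fills orbital $a$ at rate $\rho_+\psi_a(1)^2$ and empties it at rate $(1-\rho_+)\psi_a(1)^2$. A reservoir of density $\rho_-$ acts in the same way through $\psi_a(L)^2$. No orbital vanishes at an end site, so for $\rho_\pm\in(0,1)$ the stationary distribution $\pi$ is unique and positive. The current $j$ is the net stationary injection rate of the left reservoir.

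### C. Single-Particle Estimates

For a set $S$ of orbitals, let $Q_S$ project onto the orbitals *outside* $S$. Define

$$
p_a(x)=\psi_a(x)^2+\psi_a(x+1)^2,\qquad q_S(x)=\sum_{a\notin S}p_a(x).
$$

Transfer matrices and their inverses have norm at most $2h+3$. With $K=(2h+3)^2$, this gives

$$
p_a(y)\le K^{|x-y|}p_a(x),\qquad q_S(y)\le K^{|x-y|}q_S(x). \tag{4}
$$

We use two published results. The Kunz–Souillard bound [9] states that, for some $\mu>0$ and uniformly in the length of the chain,

$$
\mathbb E\sum_a|\psi_a(x)\psi_a(y)|\le Ce^{-\mu|x-y|}. \tag{5}
$$

Minami's estimate [10] concerns $r$ sites with independent potentials whose densities are at most $\varrho$. It bounds the probability of two eigenvalues in a given interval of length $\delta$ by $C(\varrho r\delta)^2$. Covering the spectrum by such intervals gives

$$
\mathbb P(\text{some level spacing}<\delta)\le C\varrho^2r^2\delta . \tag{6}
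$$

## III. Results

Fix any $h>0$, $0<\tau<\infty$ and $J\ne0$. For the closed chain, started with independent occupations of mean $\rho$, let

$$
c(T)=\frac1{L\rho^2}\sum_a\big[\langle n_a(0)n_a(T)\rangle-\rho^2\big].
$$

**Theorem 1 (no frozen phase).** *For every $\rho\in(0,1)$ there is $C$ such that*

$$
0\le\mathbb E\,c(T)\le CT^{-1/2}\qquad(1\le T\le L^2).
$$

The frozen fraction, which is the long-time average of $c(T)$, therefore vanishes in the thermodynamic limit.

**Theorem 2 (no subdiffusive phase).** *For every $\varepsilon>0$ there is $C$ such that, for all large $L$, with probability at least $1-\varepsilon$,*

$$
\frac{\rho_+-\rho_-}{CL}\le j\le\frac{C(\rho_+-\rho_-)}{L}
\qquad\text{for all }\ \varepsilon\le\rho_-<\rho_+\le1-\varepsilon .
$$

Thus $\alpha=1$, both in linear response and at finite bias.

We begin with local environments in which a particle can always be made to hop (Sec. III A). We use them to cross rare regions (Sec. III B), and then prove the theorems (Secs. III C and III D).

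### A. Local Switches

**Proposition 1.** *There is a disorder-dependent set of sites, called switches, with the following properties. Each switch $s$ has four orbitals $s1,\dots,s4$, belonging to no other switch. All constants depend only on $h$.*

*(S1) $p_{sj}(s)\ge c$ and $|\psi_{sj}(y)|\le Ce^{-\kappa|y-s|}$.*

*(S2) $|t^{s2}_{s1,s3}|\ge t_*>0$, while $|t^k_{s1,s3}|\le t_*/100$ for every $k\neq s2$. The sum of $|t^k_{s1,s3}|$ over the orbitals of all other switches is also at most $t_*/100$.*

*(S3) Let $\Pi$ project away from $s1,s2,s3$, and let $\tilde M=\Pi(M_{s1}-M_{s3})\Pi$. Every set $S$ containing the four orbitals satisfies*

$$
q_S(s)\le C\|[Q_S,\tilde M]\|^2 .
$$

*(S4) An interval of $\ell$ sites contains at least $c\ell$ switches, except with probability $Ce^{-c\ell}$.*

The proof is in Appendices A and B. Property (S2) lets a particle move between $s1$ and $s3$. Property (S3) ensures that this motion opens hops throughout the neighborhood.

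Let $Y_s$ be the contribution to $t_{s1,s3}(n)$ from orbitals belonging to no switch. Choose the smallest $\sigma_s\in\{0,1\}$ with $|Y_s+\sigma_st^{s2}_{s1,s3}|\ge t_*/2$. We call $s$ *primed* if

$$
(n_{s1},n_{s2},n_{s3},n_{s4})=(1,\sigma_s,0,1-\sigma_s).
$$

A primed switch holds two particles, and (S2) gives $|t_{s1,s3}(n)|\ge2t_*/5$. It stays primed whatever happens on other switches.

### B. Griffiths Effects

Let $I$ be an interval of odd length $\ell$ centered on a site of the chain. It may extend past the ends. We write $3I$, $5I$ and $7I$ for its concentric dilations.

Call a site a *defect* if it is within distance 4 of an end, or if $|D_y-D_{y'}|<\gamma$ for some $y,y'$ within distance 4 of it with $1\le|y-y'|\le2$. We call $I$ *regular* if:

- (R1) $\sum_a|\psi_a(x)\psi_a(y)|\le e^{-\mu|x-y|/2}$ whenever $x\in5I$ and $|x-y|\ge\ell$;
- (R2) $I$ contains at most $\beta\ell$ defects.

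A bulk site is a defect with probability at most $C\gamma$, and these events are independent for sites at least 11 apart. Given $\beta$, we fix $\gamma$ so small that (R2) fails with probability at most $C_\beta e^{-\ell}$. Together with (5), this gives

$$
\mathbb P(I\text{ is not regular})\le C_\beta e^{-c\ell}, \tag{7}
$$

where $c$ does not depend on $\beta$.

Let $\mathcal U$ be the set of orbitals centered in $5I$. Since $\psi_a(y)^2\le|\psi_a(x_a)\psi_a(y)|$, condition (R1) places at least half the weight of each of them in $7I$ when $\ell$ is large. The same inequality controls the remaining orbitals. Hence

$$
|\mathcal U|\le14\ell,\qquad \psi_a(x_a)^2\ge\frac1{14\ell}\ \ (a\in\mathcal U),\qquad q_{\mathcal U}\le Ce^{-\mu\ell/2}\ \text{ on }3I . \tag{8}
$$

**Proposition 2.** *For every $\eta>0$ there are $\beta,N,d,\ell_0$ with the following property. Let $I$ be regular with $\ell\ge\ell_0$, and let $n$ have at least $N$ primed switches in $I$. Let each of $a,b$ be centered in $I$ or belong to a switch in $I$. Then $n$ and $n^{ab}$ are joined by hops within $\mathcal U$ of amplitude at least $e^{-\eta\ell}$. Every intermediate configuration differs from $n$ on at most $d$ orbitals.*

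*Proof.* Put

$$
R=\lceil\beta\ell\rceil,\qquad X=K^R,\qquad \epsilon=X^{-5},\qquad G=\lceil1/\beta\rceil,\qquad d=6(G+1).
$$

Constants in this proof depend only on $h$. We take $\beta$ so small that $e^{-c\ell}$ is negligible against the fixed powers of $1/X$ below. We then take $\ell$ so large that $1/\gamma$ and powers of $\ell$ are negligible against $X$.

Let $\mathcal B$ consist of the configurations differing from $n$ on at most $d$ orbitals, all in $\mathcal U$. We will construct sets $S_0\subset\dots\subset S_G\subset\mathcal U$ and a constant $C_1$ such that:

> $(P_g)$ If $a,b\in S_g$, and $m\in\mathcal B$ differs from $n$ on at most $d-6(g+1)$ orbitals, then $m$ and $m^{ab}$ are joined inside $\mathcal B$ by hops of amplitude at least $X^{-C_1-2}$.

We use the standard way to exchange the ends of a simple path of orbitals. Orient the path from its occupied end to its empty end. Move its last particle to the empty end, then the preceding particle to the place just vacated, and so on. At most four occupations differ from their initial values at any time.

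*Step 1: a robust group of switches.* Divide $I$ into $G$ pieces of length at most $R$. One piece contains at least $N/G$ primed switches. Call them the *group*, and let $x_*$ be the site of one of them.

A switch is *live* in $m$ if $m_{s1}\ne m_{s3}$ and $|t_{s1,s3}(m)|\ge t_*/5$. Positivity of $M_k$ gives

$$
\sum_s|t^k_{s1,s3}|\le\tfrac12\operatorname{tr}M_k\le1 .
$$

After $d$ changes of occupation, at most $d+5d/t_*$ of the primed switches can therefore fail to be live. We choose $N$ so large that the group has three live switches in every configuration of $\mathcal B$.

*Step 2: exchanges near the group.* Define

$$
S_0=\{a\in\mathcal U:p_a(x_*)\ge X^{-C_1}\},\qquad C_1\ge6 .
$$

By (S1), (4) and (8), this set contains the orbitals of the group, and $q_{S_0}(x_*)\le\epsilon$.

Let $k$ be an orbital of the group and $b\in\mathcal U\setminus S_0$. For every $a$ and every $r\ge R$, splitting the sum at distance $r$ from $x_*$ gives

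$$
|t^k_{ab}|^2\le2\sum_yp_b(y)p_k(y)\le4K^rX^{-C_1}+Ce^{-2\kappa(r-R)} .
$$

Take $r$ to be a large multiple of $R$, and then take $C_1$ large. We obtain

$$
|t^k_{ab}|\le\epsilon . \tag{9}
$$

To prove $(P_0)$, choose a live switch $s$ of the group containing neither $a$ nor $b$. Set $\epsilon_0=X^{-C_1-1}$. On $\mathcal U\setminus\{s1,s2,s3\}$, join $a'$ and $b'$ when

$$
|t^{s1}_{a'b'}-t^{s3}_{a'b'}|\ge\epsilon_0 .
$$

Let $S$ be the component of $s4$, together with $s1,s2,s3$. By (8) and (S1),

$$
\|[Q_S,\tilde M]\|\le|\mathcal U|\epsilon_0+\|Q_{\mathcal U}\tilde M\|\le14\ell\epsilon_0+Ce^{-c\ell}.
$$

Now (S3) and (4) give $q_S(x_*)<X^{-C_1}$, so $S_0\subset S$. In particular, a path in the graph joins $a$ to $b$.

Carry out the exchange along this path. If a required hop has amplitude below $\epsilon_0/2$, first exchange $s1$ and $s3$, which raises the amplitude to at least $\epsilon_0/2$. Make the hop, and then restore $s1$ and $s3$. By (S2), these auxiliary hops have amplitude at least $t_*/5-4t_*/100$. At most six occupations are altered at once, which proves $(P_0)$.

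*Step 3: enlarging the set.* Given $S_g$, form a graph on $\mathcal U$ as follows. Join all pairs in $S_g$. Also join $a,b$ if

$$
|t^k_{ab}-t^{k'}_{ab}|\ge\epsilon\quad\text{for some }k,k'\in S_g\setminus\{a,b\}.
$$

Let $S_{g+1}$ be the component containing $S_g$.

Consider an edge of the second kind. A live switch supplies both a particle and a hole in $S_g\setminus\{a,b\}$. By the triangle inequality, we can therefore choose $k,k'$ with opposite occupations and $|t^k_{ab}-t^{k'}_{ab}|\ge\epsilon/2$. The hop $ab$ then has amplitude at least $\epsilon/4$ either before or after $k,k'$ are exchanged. We perform and undo that auxiliary exchange, when needed, using $(P_g)$.

Along a path, $(P_g)$ is invoked only at configurations within six changes of the starting one. This proves $(P_{g+1})$.

*Step 4: each enlargement advances by $R$ sites.* Let $I_g$ consist of the sites of the chain in $I$ within distance $gR$ of $x_*$. We claim that

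$$
q_{S_g}\le X^{-2}\quad\text{on }I_g . \tag{10}
$$

This holds for $g=0$. Assume it for $g$, and write $Q=Q_{S_{g+1}}$, $q=q_{S_{g+1}}$ and $\bar q=\max_{I_g}q$.

Suppose $a\in S_{g+1}$ and $b\in\mathcal U\setminus S_{g+1}$. They are not joined. Comparison with a group orbital $k'\ne a$, together with (9), gives $|t^k_{ab}|\le2\epsilon$ for all $k\in S_g$. By the sum rule (2), the operator

$$
A=H+\sum_{k\in S_g}E_kM_k
$$

also equals $D-\sum_{k\notin S_g}E_kM_k$.

The first expression and (8) bound the site matrix elements of $[A,Q]$ near $I$ by $C\ell^2\epsilon$. The second shows that $A-D$ is tridiagonal, with entries at most $CX^{-2}$ within distance 4 of $I_g$. For $y,y'$ within distance 3 of $I_g$, it follows that

$$
|D_y-D_{y'}|\,|Q_{yy'}|\le C(X^{-2}\bar q+\ell^2\epsilon).
$$

On the other hand, $[H,Q]=0$ gives

$$
Q_{x+1,x+1}-Q_{xx}=Q_{x,x+2}-Q_{x-1,x+1}+(v_{x+1}-v_x)Q_{x,x+1}.
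$$

Consequently, unless $x\in I_g$ is a defect,

$$
|q(x+1)-q(x)|\le C\gamma^{-1}(X^{-2}\bar q+\ell^2\epsilon).
$$

Each defect costs at most a factor $K$ by (4), so all defects together cost at most $X$. Starting from $q(x_*)\le\epsilon$, we find

$$
\bar q\le X\big[\epsilon+C\ell\gamma^{-1}(X^{-2}\bar q+\ell^2\epsilon)\big].
$$

For large $\ell$ the term in $\bar q$ can be absorbed on the left, leaving $\bar q\le X^2\epsilon=X^{-3}$. Extending by $R$ sites with (4) proves (10) for $g+1$.

Finally, $I_G$ contains all sites of the chain in $I$. By (8), (S1) and (10), the orbitals in the statement belong to $S_G$. Apply $(P_G)$, with $\beta$ so small that $X^{-C_1-2}\ge e^{-\eta\ell}$. ∎

We record the cost of these paths, which we take to be simple. Let $\phi_e$ be any function on hops $e$ in configuration space. Let $\Sigma(I)$ be the sum of $\phi_e^2$ over hops between orbitals of $\mathcal U$. Each path has at most $(15\ell)^d$ steps, and each hop is used by at most $(15\ell)^d$ starting configurations. For fixed $a,b$, Eq. (3) and Cauchy–Schwarz give

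$$
\sum_n\Big(\sum_{e\in\text{path}(n)}\frac{|\phi_e|}{\sqrt{w_e}}\Big)^2\le Ce^{3\eta\ell}\,\Sigma(I), \tag{11}
$$

where $n$ ranges over the configurations covered by Proposition 2. A given hop contributes to $\Sigma(I)$ for at most $5\ell$ intervals of length $\ell$. Summing over all intervals, we have

$$
\sum_I\ell e^{-\eta\ell}\,\Sigma(I)\le C\sum_e\phi_e^2 . \tag{12}
$$

### C. Autocorrelation Functions

*Proof of Theorem 1.* Let $\nu$ be the product measure of density $\rho$. It is reversible, so $c(T)\ge0$. Write $\mathcal L$ for the generator and $\mathcal E(g)=\langle g,-\mathcal Lg\rangle_\nu$. Label the orbitals in order of their centers.

Let $\ell_x(n)$ be the smallest length in $[\ell_0,L]$ of a regular interval centered at $x$ that contains $N$ primed switches and the next center to the right of $x$, if there is one. Set $\ell_x=\infty$ if no such interval exists.

Conditional on the disorder and on the occupations outside the switches, each switch is primed independently with probability $\rho^2(1-\rho)^2$. Gaps between centers have exponential tails, by (5) and $\sum_a\psi_a(y)^2=1$. With (S4) and (7), the joint probability that $\ell_x>\ell$ is therefore at most $C_\eta e^{-c\ell}$ for $\ell\le L$. Here $c$ is independent of $\eta$, so we may choose $4\eta<c$.

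Put $\nabla_bg(n)=g(n^{b,b+1})-g(n)$. For a hop $e:m\to m'$, take $\phi_e=\sqrt{\nu(m)w_e}\,[g(m')-g(m)]$. The measure $\nu$ is constant along paths, and at most $14\ell$ labels $b$ use the same regular interval. Equations (11) and (12) give

$$
\sum_b\big\langle e^{-4\eta\ell_{x_b}}(\nabla_bg)^2\big\rangle_\nu\le C\mathcal E(g). \tag{13}
$$

Divide the labels into consecutive blocks of size between $r$ and $2r$, where $r=\lfloor\sqrt T\rfloor$. For a block $B$, define

$$
\Omega_B=\sum_{b\in B}\big\langle e^{4\eta\ell_{x_b}};\ \ell_{x_b}<\infty\big\rangle_\nu,\qquad Z=\sum_x\nu(\ell_x=\infty).
$$

Then $\mathbb E\sum_B\Omega_B\le CL$ and $\mathbb EZ\le CLe^{-cL}$.

For $a\in B$, the function $f_a=n_a-\rho$ is its block average plus a combination of differences $n_b-n_{b+1}$, with coefficients of modulus at most 1. Also, $|\langle n_b-n_{b+1},g\rangle_\nu|\le\langle|\nabla_bg|\rangle_\nu$. Cauchy–Schwarz and (13) yield

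$$
\langle f_a,g\rangle_\nu^2\le C\big[(r^{-1}+L^2Z)\|g\|_\nu^2+\Omega_B\,\mathcal E(g)\big].
$$

Since $e^{-x}\le(1+x)^{-1}$ for $x\ge0$,

$$
\langle f_a,e^{T\mathcal L}f_a\rangle_\nu\le\sup_g\frac{\langle f_a,g\rangle_\nu^2}{\|g\|_\nu^2+T\mathcal E(g)}\le C\Big(\frac1r+L^2Z+\frac{\Omega_B}T\Big).
$$

Averaging over $a$ and the disorder gives $\mathbb E\,c(T)\le C(r^{-1}+L^3e^{-cL}+r/T)\le CT^{-1/2}$. ∎

### D. Nonequilibrium Steady State Currents

*Proof of Theorem 2.* We count transitions caused by different reservoirs separately. For a transition $e:m\to m'$ with rate $w_e$ and reverse rate $\bar w_e$, define

$$
\phi_e=\sqrt{\pi(m)w_e}-\sqrt{\pi(m')\bar w_e},\qquad
\Phi=\log\frac{\rho_+(1-\rho_-)}{\rho_-(1-\rho_+)} .
$$

Stationarity gives the entropy-production identity [11]

$$
\sum_e\big[\pi(m)w_e-\pi(m')\bar w_e\big]\log\frac{\pi(m)w_e}{\pi(m')\bar w_e}=j\Phi ,
$$

with each pair of opposite transitions counted once. Because $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$,

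$$
\sum_e\phi_e^2\le j\Phi/4 . \tag{14}
$$

On the stated range of densities, $\Phi$ is comparable to $\rho_+-\rho_-$.

*Lower bound.* List the switches as $s_1<\dots<s_P$. By (S4), $P\ge N+2$ with probability tending to 1.

Now let $\ell_x\ge\ell_0$ be the smallest length of a regular interval centered at $x$ that contains the next $N+2$ switches to the right, or all of them if fewer remain. By (S4) and (7), $\mathbb P(\ell_x>\ell)\le C_\eta e^{-c\ell}$, with $c$ independent of $\eta$. Choosing $4\eta<c$ gives

$$
\mathbb E\sum_xe^{4\eta\ell_x}\le CL . \tag{15}
$$

Starting from an arbitrary configuration $n$, we construct a closed path $\Gamma_n$.

1. Use the left reservoir to write the *cargo* $(1,0,0,0)$ on $s_1$ and to prime $s_2,\dots,s_{N+2}$. These switches form the mobile cluster.
2. Advance the cluster one switch at a time until it occupies the last $N+2$ switches. At step $i$, switch $s_i$ receives the contents of $s_{i+N+2}$, switch $s_{i+1}$ receives the cargo, and $s_{i+N+2}$ becomes primed.
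3. Let the right reservoir remove the cargo particle.
4. Bring the cluster back with its empty cargo. This returns the displaced contents to their places.
5. Use the left reservoir to restore the original occupations of the first $N+2$ switches.

Each advance or retreat permutes twelve occupations, so it needs at most eleven exchanges. The $N$ intervening switches remain primed throughout. Proposition 2 therefore applies in the interval of length $\ell_{s_i}$ centered at $s_i$. The configuration at the start of any such exchange determines $n$ up to a bounded number of choices, since only $4(N+2)$ occupations were overwritten.

The path transfers one particle between the reservoirs, so $\prod_{e\in\Gamma_n}w_e/\bar w_e=e^\Phi$. All partial products are bounded, because the path has boundedly many reservoir transitions. Iterating

$$
\sqrt{\pi(m')}=\sqrt{w_e/\bar w_e}\,\Big[\sqrt{\pi(m)}-\phi_e/\sqrt{w_e}\Big]
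$$

around $\Gamma_n$ gives

$$
(e^{\Phi/2}-1)\sqrt{\pi(n)}\le C\sum_{e\in\Gamma_n}\frac{|\phi_e|}{\sqrt{w_e}} .
$$

By (S1) and (4), the reservoir rates used are at least $c/R_\partial$, where

$$
R_\partial=K^{s_{N+2}}+K^{L-s_{P-N-1}} .
$$

Take the $\ell^2$ norm over $n$. Apply the triangle inequality over the steps, Eq. (11) to each exchange, and then Cauchy–Schwarz with (12). Using (14), we obtain

$$
(e^{\Phi/2}-1)^2\le Cj\Phi\Big(R_\partial+\sum_xe^{4\eta\ell_x}\Big).
$$

The left side is at least $\Phi^2/4$. By (S4), $R_\partial$ is bounded in probability uniformly in $L$. Markov's inequality and (15) complete the lower bound.

*Upper bound.* We use a current–dissipation inequality of the type in Ref. [12]. Stationarity of $\sum_a(1-x_a/L)n_a$ gives

$$
j=\sum_e\big[\pi(m)w_e-\pi(m')\bar w_e\big]b_e .
$$

Here $b_e=(x_b-x_a)/L$ for a hop from $a$ to $b$, $b_e=x_a/L$ for an injection on the left, and $b_e=1-x_a/L$ for a removal on the right. Cauchy–Schwarz, (3) and (14) give

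$$
j\le\frac{C\Phi}{L^2}\Big[\sum_{a\ne b}\max_nt_{ab}(n)^2(x_a-x_b)^2+\sum_a\psi_a(1)^2x_a^2+\sum_a\psi_a(L)^2(L-x_a)^2\Big].
$$

Since $\sum_k|(M_k)_{yy'}|\le2$, we have $|t_{ab}(n)|\le2\sum_{|y-y'|\le1}|\psi_a(y)\psi_b(y')|$. Apply Cauchy–Schwarz with weight $(1+|y-x_a|)^2$, and use

$$
|x_a-x_b|\le(1+|y-x_a|)(1+|y'-x_b|).
$$

The bracket is then at most $C\sum_yF_y^2$, where $F_y=\sum_a(1+|y-x_a|)^4\psi_a(y)^2$. Jensen's inequality gives

$$
F_y^2\le\sum_x(1+|y-x|)^8\sum_a|\psi_a(x)\psi_a(y)| .
$$

By (5), the bracket has expectation at most $CL$. Markov's inequality completes the proof. ∎

## IV. Discussion

The usual Griffiths estimate assigns a rare region the resistance of a direct hop across it. In the facilitated network, particles can instead place helpers inside the region. Each additional stage of helpers advances by $\beta\ell$ sites, while all amplitudes stay above $e^{-C\beta\ell}$. The exponent in the probability of the region does not depend on $\beta$, so a large enough finite cluster has a finite mean cost.

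The freezing and the exponents $\alpha>1$ reported in Ref. [4] therefore do not describe an asymptotic phase of the bulk dynamics. They may still hold over a long range of sizes and times. Our constants come partly from compactness and give no useful estimate of that range.

Theorem 2 allows any reservoir densities strictly between 0 and 1. It does not cover the strictly one-way source and drain simulated in Ref. [4], and it does not prove that $Lj$ converges. Theorem 1 involves no reservoirs. Both theorems concern the classical model, and we make no claim about localization in the isolated quantum chain.

The lower bound on $j$ and the upper bound on $c(T)$ persist if further symmetric, number-conserving transitions are added. In particular, they survive restoring the pair hops omitted in Ref. [4]. Bounded disorder enters through (3) and (4), so heavy-tailed fields are outside the proof.

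## References

[1] S. R. Taylor and A. Scardicchio, arXiv:2007.13783.

[2] W. De Roeck, F. Huveneers and S. Olla, arXiv:1909.07322.

[3] W. De Roeck, L. Giacomin, F. Huveneers and O. Prosniak, arXiv:2408.04338.

[4] K. Klocke, C. D. White and M. Buchhold, arXiv:2109.10926.

[5] P. Prelovšek, M. Mierzejewski, J. Krsnik and O. S. Barišić, arXiv:2010.12295.

[6] S. Gopalakrishnan, K. R. Islam and M. Knap, arXiv:1609.04818.

[7] L. Bertini and C. Toninelli, arXiv:cond-mat/0304694.

[8] A. Shapira, arXiv:2301.13559.

[9] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980). For the finite-volume form, see H. Abdul-Rahman, B. Nachtergaele, R. Sims and G. Stolz, arXiv:1610.01939, Sec. 3.

[10] N. Minami, Commun. Math. Phys. **177**, 709 (1996); J.-M. Combes, F. Germinet and A. Klein, arXiv:0804.3202, Eq. (1.3).

[11] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[12] N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

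[13] G. Teschl, J. Differential Equations **129**, 532 (1996).

[14] A. Elgart and A. Klein, J. Funct. Anal. **271**, 3465 (2016).

## Appendix A: Construction of a Switch

### 1. A Reference Potential

On $\mathbb Z$, start with the potential equal to $0$ for $x\le0$ and to $-u_0$ for $x>0$, where $u_0=\min(1,h/2)$. Add finitely many single-site impurities, with heights in $(0,h)$, on the negative axis.

There is no eigenvalue below $-2-u_0$. There is none in $[-2-u_0,2]$ either, since one of the half-lines then has no decaying solution. The number of eigenvalues above 2 is at most the number of impurities. A well-isolated impurity of height $g$ contributes one near $\sqrt{4+g^2}$.

Begin with three well-isolated impurities of nearly equal heights. Their eigenvalues $E_1>E_2>E_3$ have eigenfunctions $\phi_j$ proportional to $z_j^x$ on the right, where $z_j=e^{-\kappa_j}$. We can arrange

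$$
\kappa_3<\kappa_2<\kappa_1<1.1\,\kappa_3 . \tag{A1}
$$

The Wronskian of eigenfunctions with adjacent eigenvalues has a fixed sign [13]. To see this, take the solutions decaying to the left and to the right at energy $E>2$. The polar angles of their vectors $(\varphi(x),\varphi(x+1))$ are strictly increasing and strictly decreasing in $E$, respectively. Between adjacent eigenvalues their difference advances by $\pi$. The first angle thus advances by an amount in $(0,\pi)$, and the sine of that amount is positive for every $x$.

It follows that $t^2_{13}=\sum_xW_{12}(x)W_{32}(x)\ne0$.

Now add a fourth, weaker impurity far to the left. As it recedes, $\phi_1,\phi_2,\phi_3$ converge in norm, while $\phi_4$ tends to zero pointwise. We can therefore retain (A1) and have

$$
|t^4_{13}|<|t^2_{13}|/300 .
$$

Call the resulting potential $u$ and its Hamiltonian $H_*$. Let $\Pi$ project away from $\phi_1,\phi_2,\phi_3$, and set

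$$
M_*=M_1-M_3,\qquad \tilde M_*=\Pi M_*\Pi,\qquad f(E)=\prod_{j=1}^3(E-E_j).
$$

We write $e_x$ for the site basis vectors.

**Lemma A1.** *(a) A bounded symmetric operator $Q$ that commutes with $H_*$ and $\tilde M_*$ and annihilates $\phi_1,\dots,\phi_4$ is zero.*

*(b) If a nonzero sequence $\varphi$ solves $H_*\varphi=E\varphi$, with no restriction on its growth, then $f(H_*)M_*\varphi\ne0$.*

*Proof.* Far to the right, $M_j$ maps the sequence $\xi^x$ to a nonzero constant times

$$
\big[z_j^2+z_j^{-2}-z_j\xi-(z_j\xi)^{-1}\big](\xi z_j^2)^x . \tag{A2}
$$

The bracket vanishes only for $\xi=z_j$ or $\xi=z_j^{-3}$.

(a) The space $\mathcal V=\ker Q\cap\operatorname{Ran}\Pi$ contains $\phi_4$ and is invariant under $H_*$ and $f(H_*)M_*$. Each tail of $M_*\phi_4$ is a sum of two exponentials, which a nonzero polynomial $r(H_*)$ removes. Thus

$$
\chi=r(H_*)f(H_*)M_*\phi_4\in\mathcal V
$$

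has finite support. If $\chi$ vanished, $M_*\phi_4$ would be a combination of the four eigenfunctions. But by (A2) its right tail contains $(z_4z_1^2)^x$, which decays faster than all of them. Hence $\chi\ne0$.

Let $x_-\le x_+$ be the ends of the support of $\chi$. Applying a nonzero polynomial in $H_*$ preserves their midpoint. Because of the step in $u$, the entries $m_x=(M_*)_{x,x+1}$ decay at different exponential rates on the two sides. After replacing $\chi$ by $H_*^i\chi$ with $i$ large, we therefore have $m_{x_+}\ne m_{x_--1}$.

The support of $(M_*-m_{x_--1}H_*)\chi$ then ends at $x_++1$ and begins no earlier than $x_-$. Applying $f(H_*)$ gives a finitely supported $\chi'\in\mathcal V$ with a different midpoint. No nontrivial relation $r_1(H_*)\chi=r_2(H_*)\chi'$ is possible.

Every finitely supported vector is a combination of $e_0$ and $e_1$ with coefficients polynomial in $H_*$. The determinant $\delta$ of the coefficients of $\chi$ and $\chi'$ is thus a nonzero polynomial. Cramer's rule gives $\delta(H_*)e_i\in\mathcal V$ for $i=0,1$.

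Hence $\delta(H_*)Qe_i=0$, so $Qe_i$ lies in the span of the eigenfunctions. It is also orthogonal to them, and therefore vanishes. Since $e_0,e_1$ are cyclic for $H_*$, we conclude that $Q=0$.

(b) By (A2), $f(H_*)M_j$ annihilates the right tail $\xi^x$ only if $\xi$ belongs to

$$
Z_j=\{z_j\}\cup\{z_i^{\pm1}z_j^{-2}:i=1,2,3\}.
$$

By (A1), neither $Z_1$ nor $Z_3$ meets the unit circle, and no element of $Z_1$ equals an element of $Z_3$ or its inverse.

The right tail of $\varphi$ consists of one exponential, or of two with reciprocal bases. A linear prefactor can occur for the bases $\pm1$, in which case we consider its leading term. Let $\xi_+$ and $\xi_-$ be the bases present with largest and smallest modulus.

In $f(H_*)M_*\varphi$, the terms with bases $\xi_+z_3^2$ and $\xi_-z_1^2$ cannot cancel against any other term. Vanishing would therefore require $\xi_+\in Z_3$ and $\xi_-\in Z_1$. This is impossible, because $\xi_-$ equals $\xi_+$ or $1/\xi_+$. ∎

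### 2. Stability

Call $s$ a *$\theta$-match* if the chain contains $[s-1/\theta,s+1/\theta]$, the potential there is within $\theta$ of $u(\cdot-s)$, and four orbitals $\psi_{sj}$ are within $\theta$ in norm of $\phi_j(\cdot-s)$.

**Lemma A2.** *For sufficiently small $\theta$, every $\theta$-match satisfies (S3) and the first two bounds of (S2), with $t_*=|t^2_{13}|/2$.*

*Proof.* Consider any sequence of matches with $\theta\to0$. Translate $s$ to the origin and extend all operators by zero. Then $H\to H_*$ strongly, and the four energies converge. The operators $M=M_{s1}-M_{s3}$ and $\tilde M$ converge in norm to the compact operators $M_*$ and $\tilde M_*$.

The coefficients with $k=s2$ and $k=s4$ converge to their reference values. Any sequence of other orbitals tends to zero pointwise, since a subsequential limit is a square-summable solution orthogonal to every $\phi_j$. Its Wronskian with $\psi_{s1}$ then tends to zero in norm. This proves the two bounds of (S2).

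If (S3) failed for every choice of $\theta$ and $C$, we could choose the sequence together with sets $S$ such that

$$
\|[Q,\tilde M]\|=o(\sqrt q),\qquad Q=Q_S,\quad q=q_S(0)\in(0,2].
$$

Every weak limit of $Q$ vanishes by Lemma A1(a). Projections converging weakly to zero converge strongly, so compactness gives $\|\tilde MQ\|\to0$.

Define $f$ using the actual energies of $s1,s2,s3$. Then $\Pi f(H)=f(H)$ and $Q\Pi=Q$. For each fixed $y$,

$$
QMf(H)e_y=\tilde MQ\,f(H)Qe_y+[Q,\tilde M]f(H)e_y .
$$

By (4), the right side has norm $o(\sqrt q)$. Equivalently,

$$
\sum_{b\notin S}\big|(f(H)M\psi_b)(y)\big|^2=o(q). \tag{A3}
$$

The energies $|E|\le h+2$ and the unit initial data $(\varphi(0),\varphi(1))$ form a compact set. Lemma A1(b) therefore supplies $y_0$ and $c$ such that all the corresponding solutions satisfy

$$
\sum_{|y|\le y_0}\big|(f(H_*)M_*\varphi)(y)\big|^2\ge c\,[\varphi(0)^2+\varphi(1)^2].
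$$

This inequality involves finitely many matrix entries, so it persists with constant $c/2$ for small $\theta$. Summing it over $b\notin S$ contradicts (A3). ∎

## Appendix B: Abundance of Switches

A local copy of $u$ need not be a match, because its bound states may hybridize with distant orbitals. We exclude this by following the eigenfunctions through boxes of increasing size, in the spirit of Ref. [14].

We use an elementary consequence of the spectral theorem. If $\psi$ is a unit vector, $\|(H-E)\psi\|\le\epsilon$, and all level spacings are at least $\delta\gg\epsilon$, then $\psi$ is within $C\epsilon/\delta$ of a normalized eigenvector.

*Doubling a box.* Let $\Lambda_r(x)=[x-r,x+r]\cap[1,L]$. Call $(x,r)$ *bad* if either of the following holds:

- The eigenfunctions on $\Lambda_r(x)$ have $\sum_a|\psi_a(y)\psi_a(y')|>e^{-\mu r/2}$ for some $y\in\{x,x+1\}$ and $y'=x\pm r$.
- The Hamiltonian on $\Lambda_{2r}(x)$ has a level spacing below $e^{-\mu r/4}$.

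This event depends only on the potential in $\Lambda_{2r}(x)$. By (5) and (6), its probability is at most $Cr^2e^{-\mu r/4}$. If it does not occur, every eigenfunction on $\Lambda_r(x)$ with $p_a(x)\ge c$ is within $Ce^{-\mu r/4}$ of an eigenfunction on $\Lambda_{2r}(x)$.

*The initial scale.* Take a large integer $w$ and a site $x$ farther than $w^2$ from the ends. Require

$$
|v_{x+y}-u(y)|\le1/w\qquad(|y|\le w).
$$

This pattern has probability $(hw)^{-(2w+1)}$. The box $\Lambda_w(x)$ then has four eigenfunctions converging to the translated $\phi_j$ as $w\to\infty$. Their boundary values are at most $e^{-cw}$, because $E-v_y$ stays above 2 by a fixed margin away from the impurities.

Conditional on the pattern, the potentials are independent with densities at most $w$. By (6), all level spacings in $\Lambda_{w^2}(x)$ exceed $e^{-cw/2}$ with conditional probability tending to 1. In that case the four eigenfunctions pass to $\Lambda_{w^2}(x)$ with vanishing error.

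The probability that some $(x,2^iw^2)$ with $i\ge0$ is bad is at most $Cw^4e^{-\mu w^2/4}$. This is negligible compared with the probability of the pattern. We can therefore fix $w$ so that, with probability at least some $p_0>0$, the pattern occurs, the spacing condition holds, and no such pair is bad.

For $w$ large, summing the errors shows that $x$ is then a $\theta$-match. At each scale $r=2^iw^2$, its four orbitals are within $Ce^{-\mu r/4}$ of vectors supported in $\Lambda_r(x)$. This proves (S1).

*Selecting the switches.* Choose a large $B=2^iw^2$. We define the switches to be the sites in $3B\mathbb Z$ satisfying all the preceding conditions.

By (S1), an orbital $k$ of another switch $s'$ obeys $|t^k_{s1,s3}|\le Ce^{-\kappa|s-s'|/2}$, with $C$ independent of $B$. For large $B$, this gives the last bound of (S2). Property (S1) also makes the orbitals of different switches distinct. Lemma A2 supplies the rest of (S2) and (S3).

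*Counting the switches.* Call a site in $3B\mathbb Z$ a *seed* if it satisfies the conditions at the initial scale and at all scales $r<B$. Seeds occur independently, with probability at least $p_0$. An interval of large length $\ell$ thus contains at least $p_0\ell/(8B)$ seeds, except with exponentially small probability.

Suppose that at least $p_0\ell/(16B)$ of these seeds fail to be switches. For each one, choose a bad pair $(x,r)$ with $r\ge B$. The Vitali covering lemma selects disjoint intervals $[x-2r,x+2r]$ whose triples cover the failed seeds. Each triple contains at most $6r/B$ sites of $3B\mathbb Z$, so the selected pairs satisfy $\sum r\ge p_0\ell/96$.

Bad events on disjoint intervals are independent. Weighting each pair by $e^{\mu r/8}$ and summing over all disjoint families bounds the probability of this outcome by

$$
e^{-\mu p_0\ell/768}\prod_x\prod_{r\ge B}\big(1+Cr^2e^{-\mu r/8}\big)
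\le\exp\Big[-\frac{\mu p_0\ell}{768}+C\ell e^{-\mu B/10}\Big].
$$

Since $p_0$ does not depend on $B$, this is exponentially small for large $B$. This proves (S4) and completes the proof of Proposition 1. ∎
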